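\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\title{\scshape Wild thin sums matroids: connectivity and circuit-cocircuit intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for any field $k$ and any integer $n\geq 2$, there is an $n$-connected thin sums matroid over $k$ with an infinite circuit-cocircuit intersection if and only if $n\leq |k|$.

In particular, the question of Bowler and Carmesin whether binary thin sums matroids are tame has a positive answer for $3$-connected matroids, though not for connected ones.

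We also show that, over every field, all circuit-cocircuit intersections in thin sums matroids are countable.
\end{abstract}

\section{Introduction}

When Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms} axiomatised infinite matroids, they asked whether a circuit and a cocircuit must meet in a finite set. Matroids with this property are called \emph{tame}, and all others \emph{wild}. Bowler and Carmesin \cite{wild} proved that wild matroids exist.

One of their examples is even a \emph{thin sums matroid} over $\mathbb{Q}$. Thin sums matroids \cite{graphs} are defined like representable matroids, except that certain infinite linear combinations are allowed. The tame ones are well understood: they are closed under duality and minors \cite{thinsums}, and over a finite field they can be recognised among all tame matroids by their finite minors \cite{excluded}. The wild example of \cite{wild} is built from a ladder, and its representation gives every rung a different coefficient. This cannot be done over a finite field, and Bowler and Carmesin later raised the following problem.

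\begin{que}[\cite{excluded}]\label{binary}
Must a thin sums matroid over $\mathbb{F}_2$ be tame?
\end{que}

Other wild matroids have been found since. Bowler, Carmesin and Postle \cite{reconstruction} obtained wild matroids with no $U_{2,4}$-minor by gluing copies of $K_4$ along a ray of $2$-sums. Assuming Martin's Axiom, Bowler and Geschke \cite{uniform} constructed wild uniform matroids, and Gollin and Jo\'o \cite{truncation} extended their method to truncations of finitary matroids.

Our main result determines, for every field, exactly how highly connected a wild thin sums matroid can be.

\begin{thm}\label{main}
Let $k$ be a field and $n\geq 2$ an integer. There is an $n$-connected wild thin sums matroid over $k$ if and only if $n\leq|k|$.
\end{thm}

Thus over each infinite field there are wild thin sums matroids of arbitrarily high connectivity. Over $\mathbb{F}_q$ there are $q$-connected ones, but every $(q+1)$-connected thin sums matroid is tame, and so by \cite{thinsums} has a thin sums dual. The answer to Question~\ref{binary} is negative in general and positive for $3$-connected matroids.

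One may also ask how large the intersection can be. For matroids in general there is no bound. Indeed, take a circuit of any infinite size $\kappa$, double each element, and apply the operation $M\mapsto M^+$ of \cite{wild}. The argument in \cite[Section 3]{wild} then gives a circuit and a cocircuit with $\kappa$ common elements. For thin sums matroids, only the smallest infinite size occurs.

\begin{thm}\label{countable}
In a thin sums matroid over any field, the intersection of any circuit with any cocircuit is countable.
\end{thm}

We use several ideas from earlier work. Our examples have just one class of infinite circuits up to finite changes, like some of those in \cite{reconstruction}. As in \cite{wild}, a single infinite equation keeps each circuit from using infinitely many rungs. The contradictions in Sections~\ref{sec:countable} and~\ref{sec:tame} are modelled on the failure of the matroid axioms for the Bean graph \cite{higgs}. The paths in Section~\ref{sec:tame} are a version of the augmenting paths of matroid intersection, and play the role of the blocking sequences used in \cite{gf4}.

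Section~\ref{sec:prelim} collects the facts we need. In Section~\ref{sec:construction} we construct the matroids required for Theorem~\ref{main}. Theorem~\ref{countable} is proved in Section~\ref{sec:countable}, and the `only if' part of Theorem~\ref{main} in Section~\ref{sec:tame}.

\section{Preliminaries}\label{sec:prelim}

Matroids are those of \cite{axioms}, and $E$ denotes the ground set of the matroid $M$. We will use the \emph{closure axioms} of \cite{axioms}: a map $\cl\colon 2^E\to 2^E$ is the closure operator of a matroid if and only if the following hold.
\begin{itemize}
\item[(CL1)] $X\se\cl(X)$.
\item[(CL2)] If $X\se Y$ then $\cl(X)\se\cl(Y)$.
\item[(CL3)] $\cl(\cl(X))=\cl(X)$.
\item[(CL4)] If $y\in\cl(X+x)\sm\cl(X)$ then $x\in\cl(X+y)$.
\item[(CLM)] Every independent subset of a set $X$ extends to a maximal one, where $I$ is independent if $x\notin\cl(I-x)$ for all $x\in I$.
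\end{itemize}

The next facts can be found in \cite{thinsums,axioms}. No circuit meets a cocircuit in exactly one element. Any two elements of a cocircuit form its intersection with some circuit. We have $x\notin\cl(X)$ if and only if some cocircuit contains $x$ and avoids $X$. Finally there is \emph{circuit elimination}: if $C$ is a circuit, $T\se C$, $z\in C\sm T$, and for each $t\in T$ we have a circuit $o_t$ with $o_t\cap(T+z)=\{t\}$, then $(C\cup\bigcup_{t\in T}o_t)\sm T$ includes a circuit through $z$.

Connectivity is defined as by Bruhn and Wollan \cite{connectivity}. Given a partition $(X,Y)$ of $E$, take bases of $M|X$ and $M|Y$, and let $\kappa(X)\in\Nbb\cup\{\infty\}$ be the number of elements that have to be removed from their union to leave a base of $M$. This does not depend on the choices made. The partition is an \emph{$\ell$-separation} if $\kappa(X)<\ell$ and $|X|,|Y|\geq\ell$. The matroid is \emph{$n$-connected} if it has no $\ell$-separation with $\ell<n$.

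\begin{dfn}
Let $k$ be a field, $\Omega$ a set, and $(f_x\mid x\in E)$ a family of functions $\Omega\to k$. A \emph{dependence} is a function $w\colon E\to k$ such that, for each $\omega\in\Omega$, the sum $\sum_{x}w(x)f_x(\omega)$ has only finitely many nonzero terms and is $0$. We write $W$ for the vector space of dependences, and $W_X$ for the subspace of those with support included in $X$. If the sets $I$ with $W_I=0$ are the independent sets of a matroid, this is a \emph{thin sums matroid} over $k$.
\end{dfn}

A thin sums matroid will always come with a fixed such family. An \emph{equation} is a finite linear combination of the functions $x\mapsto f_x(\omega)$. The support of an equation meets the support of a dependence in finitely many elements, and never in exactly one.

Every circuit is the support of a dependence, unique up to a scalar factor. Conversely, the support of every dependence is a union of circuits \cite{thinsums}. So an element $x\notin X$ lies in $\cl(X)$ if and only if some $w\in W_{X+x}$ has $w(x)\neq0$.

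Let $B$ be a base. For $z\notin B$, the \emph{fundamental dependence} $u_z$ is the one supported on the fundamental circuit of $z$ with $u_z(z)=1$. As $W_B=0$, every dependence $w$ satisfies
\begin{equation}\label{expand}
w=\sum_{z\notin B}w(z)u_z\qquad\text{provided that $\supp(w)\sm B$ is finite.}
\end{equation}
We call $y\in B$ and $z\notin B$ \emph{adjacent}, or \emph{neighbours}, if $u_z(y)\neq0$. Equivalently, $z$ lies in the fundamental cocircuit of $y$. We write $A[Y,X]$ for the matrix with entries $u_z(y)$, whose rows are the $y\in Y\cap B$ and whose columns are the $z\in X\sm B$. Its rank is the supremum of the ranks of its finite submatrices.

\begin{lem}\label{kappa}
For every base $B$ of a thin sums matroid and every partition $(X,Y)$ of $E$, we have $\kappa(X)=\rk A[Y,X]+\rk A[X,Y]$.
\end{lem}

\begin{proof}
Let $Z\se X\sm B$ be finite. By \eqref{expand}, the set $(B\cap X)\cup Z$ is independent if and only if the columns of $A[Y,Z]$ are linearly independent. So extending $B\cap X$ to a base of $M|X$ takes $\rk A[Y,X]$ elements, and similarly for $Y$. Removing all the added elements leaves $B$.
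\end{proof}

\section{The construction: highly connected wild matroids}\label{sec:construction}

In this section we fix a field $k$ and an integer $n$ with $2\leq n\leq|k|$. Our matroid will consist of an infinite circuit $C$ together with infinitely many sets of size $n$, called bundles. Any two elements of a bundle will act together like a rung of a ladder.

We define disjoint finite sets $T_0,R_0,T_1,R_1,\ldots$ in turn. Let $T_0$ have $2n$ elements. Given $T_j$, take for each $v\in\{0,1\}^{T_j}$ a collection of $n$ new disjoint sets of size $n$, the \emph{bundles of type $v$}. Let $R_j$ be the union of all these bundles. Give each $g\in R_j$ a label $\lambda(g)\in k$, so that the labels within each bundle are distinct. This is where we need $n\leq|k|$. Finally let $T_{j+1}=(R_j+*_j)\times\{1,\ldots,n\}$, where $*_j$ is a new symbol.

With one further element $e$, put $C=\{e\}\cup\bigcup_jT_j$, $R=\bigcup_jR_j$ and $E=C\cup R$. For $g\in R_j$ in a bundle of type $v$, define $a_g\colon C\to k$ by
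\[
a_g(t)=\begin{cases}
\lambda(g)v(t)&\text{if }t\in T_j,\\
1&\text{if }t\in\{g\}\times\{1,\ldots,n\}\se T_{j+1},\\
\lambda(g)&\text{if $t\in T_i$ with }i>j+1,\\
0&\text{otherwise.}
\end{cases}
\]
Let $W$ be the space of all $w\colon E\to k$ such that
\begin{itemize}
\item[(W1)] $w(t)=w(e)+\sum_{g\in R}w(g)a_g(t)$ for each $t\in C-e$;
\item[(W2)] $w$ sums to $0$ on each bundle;
\item[(W3)] $w$ is nonzero at only finitely many elements of $R$.
\end{itemize}
Each linear condition in (W1) and (W2) involves only finitely many elements. In the presence of (W2), condition (W3) says precisely that $\sum_{g\in R}w(g)$ has finitely many nonzero terms and is $0$. So $W$ is the space of dependences of a family of functions, with one element of $\Omega$ for each of these linear conditions.

Each $w\in W$ takes the value $p(w):=w(e)+\sum_{g\in R}w(g)\lambda(g)$ at all but finitely many elements of $C$. So $w$ has finite support if and only if $p(w)=0$. For distinct elements $g,h$ of a bundle in $R_j$, let $w_{gh}\in W$ be $1$ at $g$, $-1$ at $h$ and $0$ on the rest of $R+e$. Then $p(w_{gh})\neq0$. Moreover $w_{gh}$ vanishes on $T_i$ for $i<j$, and on $T_j$ it is $\lambda(g)-\lambda(h)$ times the type of the bundle. We also note that if $w\in W$ vanishes on $R_i$ for all $i>j$, then
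\begin{equation}\label{read}
w(g,a)-w(*_j,b)=w(g)\qquad\text{for all $g\in R_j$ and $a,b\in\{1,\ldots,n\}$.}
\end{equation}

\begin{lem}\label{ismatroid}
The sets $I$ with $W_I=0$ are the independent sets of a matroid $M$.
\end{lem}

\begin{proof}
Let $\cl(X)$ consist of $X$ and all $x$ such that some $w\in W_{X+x}$ has $w(x)\neq0$. The independent sets of this operator are the sets in the statement, and (CL1), (CL2) and (CL4) are immediate.

Suppose that (CL3) fails. Then there are $x\notin\cl(X)$ and $w\in W_{\cl(X)+x}$ with $w(x)\neq0$. For each $y\in\cl(X)\sm X$ choose $w_y\in W_{X+y}$ with $w_y(y)=1$. If $\supp(w)\sm X$ were finite, then $w-\sum_yw(y)w_y$ would show that $x\in\cl(X)$. So $\supp(w)\sm X$ is infinite, for every such $w$. Hence $\cl(X)$ contains all but finitely many elements of $C$, and infinitely many of these are outside $X$. The corresponding $w_y$ are linearly independent, so $W_{X\cup C}$ has infinite dimension. Therefore $X$ contains two elements $g,h$ of each of infinitely many bundles. If such a bundle lies in $R_j$ with $j$ large enough, then $\supp(w_{gh})\se\cl(X)$. Subtracting a multiple of $w_{gh}$ from $w$, we can arrange that $p(w)=0$ without changing $w(x)$. But then $w$ has finite support, a contradiction.

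For (CLM), let $I\se X$ be independent. By Zorn's Lemma there is a maximal set $J$ with $I\se J\se X$ such that no nonzero element of $W_J$ has finite support. If $W_J=0$, then $J$ is a maximal independent subset of $X$. Otherwise, since $p$ is injective on $W_J$, this space is spanned by a single $w$. Choose $x\in\supp(w)\sm I$, so that $J-x$ is independent. For each $y\in X\sm J$ the space $W_{J+y}$ has dimension at least $2$, so $J+y-x$ is dependent. Thus $J-x$ is a maximal independent subset of $X$.
\end{proof}

\begin{lem}\label{iswild}
$M$ is wild.
\end{lem}

\begin{proof}
The space $W_C$ is spanned by the characteristic function $\chi_C$, so $C$ is a circuit. By \eqref{read}, no nonzero dependence vanishes on $C-e$. So $R+e$ is independent, and there is a cocircuit $D$ with $e\in D\se C$. Note that $D\neq\{e\}$. If $D$ is finite, pick $t\in D\cap T_j$ with $j$ as large as possible, and take distinct $g,h$ in a bundle of type $\chi_{\{t\}}$. Then the support of $w_{gh}$ meets $D$ just in $t$, which is impossible. So $C\cap D=D$ is infinite.
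\end{proof}

\begin{lem}\label{isconnected}
$M$ is $n$-connected.
\end{lem}

\begin{proof}
Suppose that $(X,Y)$ is an $\ell$-separation with $\ell<n$, so that $\kappa(X)\leq n-2$. Any set $B$ consisting of $C-e$ and one element of each bundle is a base. Its fundamental dependences are $\chi_C$ and the $w_{gh}$ with $h\in B$. We shall apply Lemma~\ref{kappa} to such bases.

Suppose that $|T_j\cap X|\geq n$. Then some $v_X\in\{0,1\}^{T_j\cap X}$ is not in the column space of $A[T_j\cap X,Y]$. Hence
\begin{equation}\label{inX}
\text{in each bundle whose type extends $v_X$, all elements outside $B$ lie in $X$.}
\end{equation}
If also $|T_j\cap Y|\geq n$, we get a vector $v_Y$ in the same way, and a bundle whose type extends both gives a contradiction. As $|T_j|\geq2n$, exactly one of $X$ and $Y$ contains at least $n$ elements of $T_j$. We say that it \emph{owns} $T_j$.

If $Y$ owns $T_{j+1}$, then it meets $\{g\}\times\{1,\ldots,n\}$ for each $g\in R_j+*_j$. By \eqref{read}, the columns of $A[Y,R_j]$ are then linearly independent. If in addition $X$ owned $T_j$, then by \eqref{inX} at least $n$ of these columns would belong to $X$, contradicting $\kappa(X)\leq n-2$. By symmetry, the same side owns every $T_j$, and we may assume that it is $Y$.

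Now choose $B$ so that its element in a bundle lies in $Y$ whenever possible. By \eqref{read}, no nonzero dependence vanishes on $Y\cap(C-e)$. So $\rk A[Y,X]=|X\sm B|$. In particular $|X\sm B|\leq n-2$. Hence no bundle is included in $X$, so $X\cap B\se C-e$, and at most $n-2$ bundles meet $X$. For each $t\in X\cap T_j$, therefore, some bundle of type $\chi_{\{t\}}$ is included in $Y$. It provides a column of $A[X,Y]$ which is nonzero at $t$ and zero at all other elements of $T_0\cup\dots\cup T_j$. These columns form a triangular matrix, so $\rk A[X,Y]=|X\cap B|$. Thus $\kappa(X)=|X|\geq\ell$, a contradiction.
\end{proof}

These three lemmas prove the `if' part of Theorem~\ref{main}.

\section{Circuit-cocircuit intersections are countable}\label{sec:countable}

In this section $M$ is a thin sums matroid over an arbitrary field. We call a subset of $E$ \emph{thin} if it meets the support of every equation in a finite set. Any finite union of circuits is thin.

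\begin{lem}\label{separate}
If $I$ is thin and independent and $x\in I$, then there is an equation whose support meets $I$ precisely in $x$.
\end{lem}

\begin{proof}
The restrictions of the equations to $I$ form a subspace of the space of finitely supported functions on $I$. If $\chi_{\{x\}}$ were not in this subspace, some linear functional would vanish on the subspace but not at $\chi_{\{x\}}$. Its values at the $\chi_{\{y\}}$ with $y\in I$ would give a nonzero element of $W_I$.
\end{proof}

\begin{lem}\label{finitesums}
Let $B$ be a base, and let $Z$ be an infinite set of neighbours of some $x\in B$.
\begin{itemize}
\item[(i)] The union $X$ of the fundamental circuits of the elements of $Z$ is not thin.
\item[(ii)] There is an infinite $Z'\se Z$ such that $W_{B\cup Z'}$ is spanned by the $u_z$ with $z\in Z'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $X$ is thin, then by Lemma~\ref{separate} the support of some equation meets $X\cap B$ precisely in $x$. It cannot meet a circuit just once, so it includes $Z$. Thus $X$ is not thin after all.

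(ii) We may assume that $Z$ is countable. By (i), some equation has a support $K$ with $K\cap X$ infinite. If $K\cap Z$ is infinite, then $Z'=K\cap Z$ works by \eqref{expand}. Otherwise $K'=K\cap X\cap B$ is countably infinite. Choose a maximal $Z''\se Z$ such that $(B\sm K')\cup Z''$ is independent. If $Z''$ were finite, then $Z$ would be spanned by $B\sm K'$ together with finitely many elements of $K'$. This is impossible, since each element of $K'$ lies in the fundamental circuit of an element of $Z$. So $Z''$ is infinite.

Restriction to $K'$ embeds $W_{B\cup Z''}$ in the space of finitely supported functions on $K'$. So $W_{B\cup Z''}$ has countable dimension. Take an uncountable family of infinite subsets of $Z''$, any two of which have finite intersection. If for each member $Z'$ there were a $w\in W_{B\cup Z'}$ with $\supp(w)\cap Z'$ infinite, these dependences would be linearly independent. So some $Z'$ has no such $w$, and we are done by \eqref{expand}.
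\end{proof}

The next lemma does not involve representability.

\begin{lem}\label{cobase}
Let $N$ be a matroid with a set $K$ such that $E(N)\sm K$ is independent and $K$ meets every circuit in a finite set. Then every coindependent subset $T$ of a circuit $C$ of $N$ is countable.
\end{lem}

\begin{proof}
Take a base avoiding $T$, and let $o_t$ be the fundamental circuit of $t\in T$. For finite $F\se K$, let $N_F$ be obtained from $N$ by deleting $K\sm F$. The dual of $N_F$ has finite rank. Let $T_F$ be a maximal subset of $T\cap E(N_F)$ which is independent in this dual. Then $T_F$ is finite, and every circuit of $N_F$ that meets $T$ meets $T_F$.

Closing off in countably many steps, we find a countable $T'\se T$ which includes $T_F$ for every finite subset $F$ of $K\cap(C\cup\bigcup_{t\in T'}o_t)$. Suppose that there is some $z\in T\sm T'$. By circuit elimination there is a circuit $o$ with $z\in o\se(C\cup\bigcup_{t\in T'}o_t)\sm T'$. For $F=o\cap K$, this is a circuit of $N_F$ meeting $T$ but not $T_F$, a contradiction. So $T=T'$.
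\end{proof}

Now fix a circuit $C$ and a cocircuit $D$ of $M$ with a common element $e$, and put $S=(C\cap D)-e$. Extend $C\sm D$ to a base $H$ of $M|(E\sm D)$. Then $H+e$ is a base of $M$. For $s\in S$, the fundamental circuit $O_s$ of $s$ with respect to this base meets $D$ precisely in $\{e,s\}$. Put $O=\bigcup_{s\in S}O_s$.

\begin{lem}\label{prune}
For every $K\se O\sm C$ there is a set $Y$ with $C\cup K\se Y\se C\cup O$ such that $Y\sm(K+e)$ is independent and every element of $K$ lies in a circuit of $M|Y$.
\end{lem}

\begin{proof}
Extend $C-e$ to a maximal independent subset $I$ of $(C\cup O)\sm K$, and let $Y=I\cup K+e$. Each $x\in K$ is spanned by $O-x$, which is spanned by $Y-x$.
\end{proof}

\begin{lem}\label{rows}
The support of any equation meets $O$ in a countable set.
\end{lem}

\begin{proof}
As the support meets $C$ in a finite set, it suffices to consider its intersection $K$ with $O\sm C$. Take $Y$ as in Lemma~\ref{prune}. Since $Y\sm S\se H+e$, there is a set $T\se S$ such that $Y\sm T$ is a base of $M|Y$. By Lemma~\ref{cobase}, applied to $M|Y$ and $K+e$, the set $T$ is countable. No element of $K$ is a coloop of $M|Y$, so $K$ is covered by the fundamental circuits of the elements of $T$ with respect to $Y\sm T$. Each of these meets $K$ in a finite set.
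\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
We must show that $S$ is countable. Let $B=H+e$. For each finite $F\se S$, Lemma~\ref{separate} gives an equation whose support $K_F$ contains $e$ and avoids $H\cap\bigcup_{s\in F}O_s$. By Lemma~\ref{rows} we can close off to obtain a countable $S'\se S$ such that
\[
K_F\cap O\se\bigcup_{s\in S'}O_s\qquad\text{for every finite }F\se S'.
\]
Suppose that there is some $s^*\in S\sm S'$. Then $s^*$ lies in none of these sets $K_F$.

We choose $s_n\in S'$ and $b_n\in H$ recursively. Let $F=\{s_m\mid m<n\}$. As $K_F$ meets $O_{s^*}$ in $e$, it meets it in a second element $b_n$, which must be in $H$. Choose $s_n\in S'$ with $b_n\in O_{s_n}$. Then
\[
b_n\in O_{s^*}\cap O_{s_n},\qquad\text{and}\qquad b_n\notin O_{s_m}\text{ for }m<n.
\]
In particular the $s_n$ are distinct, and so are the $b_n$. Put $Z=\{s_n\mid n\in\Nbb\}$. Passing to a subsequence, we may assume by Lemma~\ref{finitesums}(ii) that $W_{B\cup Z}$ is spanned by the $u_{s_n}$. Then $W_{B\cup Z+s^*}$ is spanned by these and $u_{s^*}$. So each element of this space that is nonzero at $s^*$ is nonzero at all but finitely many $b_n$. Hence $(B\cup Z)\sm\{b_n\mid n\in\Nbb\}$ does not span $s^*$. But by induction, using the circuits $O_{s_n}$, this set spans every $b_n$, and so it spans $B$. This contradiction shows that $S=S'$.
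\end{proof}

\section{Over a finite field, high connectivity forces tameness}\label{sec:tame}

In this section $k$ is a finite field with $q$ elements, and $M$ is a wild thin sums matroid over $k$. We shall show that $M$ is not $(q+1)$-connected. The plan is to find in $M$ something like the bundles of Section~\ref{sec:construction}. Wildness will give bundles of size $2$, and connectivity will let us enlarge them. On the other hand, the matroid axioms will force the elements of a bundle to carry distinct labels from $k$.

Each $x\in E$ defines a linear functional $w\mapsto w(x)$, its \emph{coordinate}. We call a functional on a subspace of $W$ \emph{local} if it is a finite linear combination of coordinates.

\begin{lem}\label{limit}
Let $Y\se E$, and let $t_0,t_1,\ldots$ be elements whose coordinates on $W_Y$ span a space of infinite dimension. Let $\psi$ be a local functional on $W_Y$ such that each $w\in W_Y$ satisfies $w(t_m)=\psi(w)$ for all large $m$. Then $\psi=0$.
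\end{lem}

\begin{proof}
Suppose not. Write $\psi$ as a combination, with nonzero coefficients, of the linearly independent coordinates of some $x,x_1,\ldots,x_r$. Passing to a subsequence, we may assume that these and the coordinates of all the $t_m$ are linearly independent. Now remove $x_1,\ldots,x_r$ from $Y$. The coordinates of $x,t_0,t_1,\ldots$ remain linearly independent, and $\psi$ becomes a nonzero multiple of the coordinate of $x$. So every circuit of $M|Y$ through $x$ contains all but finitely many $t_m$.

Hence $M|Y$ has a cocircuit $D$ with $x\in D\se\{x,t_0,t_1,\ldots\}$. If $D$ were finite, then by linear independence the support of some $w\in W_Y$ would meet it just in $x$. So $D$ is infinite. But some circuit of $M|Y$ meets $D$ in $x$ and just one other element, and so misses infinitely many $t_m$. This is a contradiction.
\end{proof}

A \emph{frame} is a pair $(B,Z)$, where $B$ is a base and $Z$ is a finite subset of $E\sm B$. We write $L_Z$ for the span of the $u_z$ with $z\in Z$, and $X_Z$ for the union of their supports. For a dependence $w$, we write $\partial w$ for its restriction to $X_Z$.

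\begin{dfn}
A \emph{ladder} for the frame $(B,Z)$ is a sequence $(w_n\mid n\in\Nbb)$ of dependences such that
\begin{itemize}
\item[(L1)] the sets $\supp(w_n)\sm B$ are nonempty, and disjoint from each other and from $Z$;
\item[(L2)] the span of $L_Z$ and the $w_n$ is of the form $W_Y$;
\item[(L3)] the $\partial w_n$ are distinct.
\end{itemize}
\end{dfn}

Every infinite subsequence of a ladder is a ladder: remove from $Y$ the sets $\supp(w_n)\sm B$ for the omitted $n$.

We say that sequences $(w_n)$ of dependences and $(t_m)$ of elements have \emph{pattern} $(\alpha,\beta,\gamma)$ if $w_n(t_m)$ is $\alpha$ for $m<n$, is $\beta$ for $m=n$, and is $\gamma$ for $m>n$. To \emph{thin out} is to restrict all sequences under consideration to the same infinite set of indices and renumber. As $k$ is finite, Ramsey's theorem lets us thin out so that any finitely many given pairs of sequences have patterns. We can also arrange that all $t_m$ have the same coordinate $\tau$ on $L_Z$. If the $t_m$ lie in $X_Z$, then $\tau\neq0$. For $w=l+\sum_n\lambda_nw_n$ with $l\in L_Z$ we then have
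\begin{equation}\label{eventual}
w(t_m)=\tau(l)+\gamma\sum_n\lambda_n\qquad\text{for all large }m.
\end{equation}
If $(w_n)$ is a ladder, then $l$ is determined by the values of $w$ on $Z$. So every linear functional of $l$ is a local functional of $w$.

\begin{lem}\label{ladder}
Let $(w_n)$ be a ladder for $(B,Z)$.
\begin{itemize}
\item[(i)] No element lies in the supports of infinitely many $w_n$.
\item[(ii)] If $(w_n)$ has pattern $(\alpha,\beta,\gamma)$ with a sequence $(t_m)$ in $X_Z$, and $\beta\neq0$, then $\gamma\neq0$.
\item[(iii)] Let $(t_m)$ and $(t'_m)$ have constant coordinates $\tau$ and $\tau'$ on $L_Z$, and have patterns with $(w_n)$ whose last entries $\gamma$ and $\gamma'$ are nonzero. Then $\tau/\gamma=\tau'/\gamma'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise we may assume that $w_n(x)=\xi\neq0$ for all $n$. By (L3), for any infinite set of indices there is some $t\in X_Z$ at which the corresponding $w_n$ do not all agree. Infinitely many of them share a value at $t$, and one has another value. Keep that one, and repeat with the later indices that share the value. After thinning out, we get a sequence $(t_m)$ in $X_Z$ with a constant coordinate $\tau$ on $L_Z$ and a pattern in which $\alpha\neq\beta$. The coordinates of the $t_m$ on the space in (L2) are then distinct, so they span a space of infinite dimension. The right hand side of \eqref{eventual} is a nonzero functional. It is local, because $\sum_n\lambda_n=(w(x)-l(x))/\xi$. This contradicts Lemma~\ref{limit}.

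By (i), every pattern of a ladder has first entry $0$.

(ii) Thin out so that $\tau$ exists. As $\beta\neq\alpha$, the coordinates of the $t_m$ are distinct. If $\gamma=0$, the right hand side of \eqref{eventual} is local and nonzero, contradicting Lemma~\ref{limit}.

(iii) Let $L$ consist of those vectors in the span of $L_Z$ and $w_0,w_2,w_4,\ldots$ which vanish at $t'_1,t'_5,t'_9,\ldots$. This space is of the form $W_Y$. It contains $w_{4i+2}-w_{4i+4}$, which is nonzero at $t_{4j+3}$ if and only if $i=j$. So the coordinates of the $t_m$ on $L$ span a space of infinite dimension. On $L$ we have $\tau'(l)+\gamma'\sum_n\lambda_n=0$, so the right hand side of \eqref{eventual} is the local functional $\tau(l)-\gamma\tau'(l)/\gamma'$. By Lemma~\ref{limit} it vanishes. Every $l\in L_Z$ occurs here, since $l-(\tau'(l)/\gamma')w_0\in L$.
\end{proof}

Next we define our substitute for the bundles.

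\begin{dfn}
Let $K$ be the support of an equation, and let $r\geq1$. A \emph{system of order $r$} in $K$ consists of a frame $(B,Z)$ and, for each $m\in\Nbb$, an element $y_m\in B\sm X_Z$ and an $r$-element set $Z_m\se E\sm B$, such that
\begin{itemize}
\item[(S1)] the fundamental cocircuit of each $y_m$ is included in $K$;
\item[(S2)] an element of $Z_m$ is adjacent to $y_n$ if and only if $m=n$;
\item[(S3)] the $\partial u_z$ with $z\in Z_m$ span a space $U_m$ of dimension $r$, and the $U_m$ are distinct.
\end{itemize}
\end{dfn}

Note that the sets $Z_m+y_m$ are subsets of $K$, and are disjoint from each other and from $X_Z$. We shall often use that \eqref{expand} applies to every dependence whose support has only finitely many elements outside $B\cup K$.

\begin{lem}\label{start}
There is an equation whose support $K$ has a system of order $1$.
\end{lem}

\begin{proof}
Take a circuit $C$ and a cocircuit $D$ with infinite intersection, and define $e$, $H$ and $O$ as in Section~\ref{sec:countable}. By Lemma~\ref{finitesums}(i), some equation has a support $K$ such that $K'=(K\cap O)\sm C$ is infinite. Apply Lemma~\ref{prune} to $K'$ to get $Y$. Infinitely many elements of $K$ lie in circuits of $M|Y$, so $W_Y$ has infinite dimension. Restriction to $C$ is injective on $W_Y$, because $Y\sm C\se H$.

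Extend $Y\sm(K'+e)$ to a maximal independent subset $B_0$ of $C\cup(E\sm K)$, and extend $B_0$ to a base $B$. Let $Z=\{e\}$, so that $X_Z=C$. By \eqref{expand}, $W_Y$ lies in the span of $u_e$ and the $u_z$ with $z\in K'\sm B$. So there are $z_0,z_1,\ldots\in K'\sm B$ for which the $\partial u_{z_m}$ are linearly independent. The $u_{z_m}$ form a ladder, and each meets $K$ in a finite set. By Lemma~\ref{ladder}(i) we can thin out so that the sets $\supp(u_{z_m})\cap K$ are disjoint from each other and from the finite set $C\cap K$. Each of them contains an element $y_m$ besides $z_m$. As $y_m\in B\sm B_0$ and $B_0$ spans $E\sm K$, we have (S1). So the $y_m$ and the sets $Z_m=\{z_m\}$ form a system.
\end{proof}

We fix this set $K$ for the rest of the section. We will need the following elementary fact.
\begin{equation}\label{pair}
\begin{minipage}[c]{0.85\textwidth}
If $\varphi$ and $\varphi'$ are non-constant functions on the same set, then there are $i,j$ with $\varphi(i)\neq\varphi(j)$ and $\varphi'(i)\neq\varphi'(j)$.
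\end{minipage}
\end{equation}
Indeed, the pairs separated by $\varphi$ form a connected graph, so $\varphi'$ separates one of them.

\begin{lem}\label{bound}
Every system has order $r<q$. Moreover, it can be thinned out so that every element of $E$ has only finitely many neighbours in $\bigcup_m(Z_m+y_m)$ and $U_m\cap U_n=0$ for $m\neq n$.
\end{lem}

\begin{proof}
Write $Z_m=\{z_{m,1},\ldots,z_{m,r}\}$. Let $a_{m,i}$ be the multiple of $u_{z_{m,i}}$ which is $1$ at $y_m$, and let $a_{m,0}=0$. For $0\leq j<i\leq r$ put $w^{ij}_m=a_{m,i}-a_{m,j}$. By (S3), $\partial w^{ij}_m\neq0$. Each sequence $(w^{ij}_m\mid m\in\Nbb)$ satisfies (L1) and (L2). For $j=0$, the set $Y$ consists of $B\cup Z$ and the $z_{m,i}$. For $j>0$ we also add the $z_{m,j}$, and we remove the $y_m$.

Thin out so that, for each pair, the $\partial w^{ij}_m$ are either all equal or all distinct. Consider two equivalence relations on $\{0,\ldots,r\}$. In the first, $i$ and $j$ are related if $\partial(a_{m,i}-a_{m,j})$ does not depend on $m$. In the second, they are related if each element of $X_Z$ lies in the support of $a_{m,i}-a_{m,j}$ for only finitely many $m$. By Lemma~\ref{ladder}(i), any two distinct indices are related in exactly one of these ways. The first relation has more than one class, as the $U_m$ are distinct. So by \eqref{pair} the second has just one class. Hence every $(w^{ij}_m)$ is a ladder.

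By Lemma~\ref{ladder}(i) with $j=0$, each element of $B$ has only finitely many neighbours in $\bigcup_mZ_m$. Each element outside $B$ is adjacent to only finitely many $y_m$, as these lie in $K$. It also follows that, on any given finite set, all vectors of $U_m$ vanish once $m$ is large. So each $U_n$ meets only finitely many $U_m$ nontrivially, and we can thin out as claimed.

It remains to bound $r$. For each pair $P=ij$ choose $t^P_m\in X_Z$ with $w^P_m(t^P_m)\neq0$. Thin out so that each $(t^P_m)$ has a constant coordinate on $L_Z$ and has a pattern with each sequence $(a_{n,h}\mid n\in\Nbb)$. Let $\varphi^P(h)$ be the last entry of this pattern. By Lemma~\ref{ladder}(ii), $\varphi^P$ separates the two members of $P$.

Given pairs $P$ and $P'$, by \eqref{pair} there is a pair $Q$ separated by both $\varphi^P$ and $\varphi^{P'}$. The sequence $(w^Q_m\mid m\geq1)$ is a ladder for the larger frame $(B,Z\cup Z_0)$, for the same reasons as above. For $m\geq1$, the coordinate of $t^P_m$ on $L_{Z\cup Z_0}$ is constant, and it takes the value $\varphi^P(h)$ at $a_{0,h}$. The same goes for $P'$. So by Lemma~\ref{ladder}(iii), $\varphi^P$ and $\varphi^{P'}$ are nonzero multiples of each other. Thus $\varphi^P$ separates every pair. It is an injection from $\{0,\ldots,r\}$ to $k$, and so $r<q$.
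\end{proof}

The next lemma excludes the one configuration which could stop us from increasing the order.

\begin{lem}\label{forbidden}
Let $(B,Z)$ be a frame. There do not exist elements $x,b_m\in B$, $z_m\in K\sm B$ and $v_m\in E\sm B$, for $m\in\Nbb$, such that the $\partial u_{z_m}$ are distinct, $z_m$ is adjacent to $b_n$ if and only if $m=n$, and each $v_m$ is adjacent to both $b_m$ and $x$.
\end{lem}

\begin{proof}
Suppose that they do. We may assume that no $z_m$ is in $Z$ and that $u_{z_m}(b_m)$ is constant. Then the $a_m=u_{z_m}/u_{z_m}(b_m)$ form a ladder. By Lemma~\ref{ladder}(i) we may assume that no $z_m$ is adjacent to $x$, so no $z_m$ equals any $v_n$.

No $v\notin B$ is adjacent to infinitely many $b_m$. Otherwise we could pass to those $m$ and add $v$ to $Z$. Then $(a_m)$ would still be a ladder, and would have pattern $(0,1,0)$ with the sequence $(b_m)$ in $X_Z$, contrary to Lemma~\ref{ladder}(ii). So we can thin out so that no $b_m$ lies in $X_Z$, and $(u_{v_n})$ has a pattern $(\alpha,\beta,0)$ with $(b_m)$, where $\beta\neq0$. In particular the $v_m$ are distinct and lie outside $Z$.

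By Lemma~\ref{finitesums}(ii) we may assume that the $u_{v_m}$ span $W_{B\cup\{v_0,v_1,\ldots\}}$. Let $Y$ consist of $B\cup Z$ and all $v_m$ and $z_m$. As the $z_m$ lie in $K$, the space $W_Y$ is spanned by $L_Z$, the $u_{v_m}$ and the $a_m$. No subsequence of $(u_{v_m})$ is a ladder, by Lemma~\ref{ladder}(i). So we may assume that the $\partial u_{v_m}$ are all equal.

Suppose first that $\alpha=0$. Then the vectors $u_{v_m}-\beta a_m$ form a ladder, as we see by removing all $b_m$ from $Y$. They are all nonzero at $x$, which contradicts Lemma~\ref{ladder}(i).

Now let $\alpha\neq0$. After thinning out, there is a sequence $(t_m)$ in $X_Z$ with which $(a_n)$ has a pattern $(0,\beta',\gamma')$, where $\beta'\neq0$. For each multiple $m$ of $q+3$, let $I_m=\{m+2,\ldots,m+q+1\}$ and
\[
w_m=u_{v_{m+q+2}}-u_{v_{m+1}}-\alpha\sum_{i\in I_m}a_i .
\]
Obtain $Y'$ from $B\cup Z$ as follows: for each such $m$, add $v_{m+1}$, $v_{m+q+2}$ and the $z_i$ with $i\in I_m$, and remove $b_m$ and the $b_i$ with $i\in I_m$. Each $w_m$ lies in $W_{Y'}$. Conversely, let $l+\sum_n\nu_nu_{v_n}+\sum_i\lambda_ia_i\in W_{Y'}$. Its vanishing at the $b_m$ gives $\sum_{n>m}\nu_n=0$ for all these $m$, and so $\nu_{m+1}=-\nu_{m+q+2}$. Its vanishing at $b_i$ for $i\in I_m$ then gives $\lambda_i=-\alpha\nu_{m+q+2}$. So $W_{Y'}$ is spanned by $L_Z$ and the $w_m$.

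As $|I_m|=q$ is zero in $k$, the sequences $(w_m)$ and $(t_{m+2})$, indexed by the multiples of $q+3$, have pattern $(0,-\alpha\beta',0)$. So $(w_m)$ is a ladder violating Lemma~\ref{ladder}(ii).
\end{proof}

We shall have to make infinitely many base exchanges at once. Call two sets \emph{far apart} if they are disjoint and no element of one is adjacent to an element of the other.

\begin{lem}\label{exchange}
Let $Q_0,Q_1,\ldots$ be finite sets which are pairwise far apart with respect to a base $B$. Let $P_m\se Q_m$ be such that each $B\triangle P_m$ is a base. Then $B'=B\triangle\bigcup_mP_m$ is a base, with respect to which the $Q_m$ are still far apart. Each element of $Q_m$ has the same fundamental circuit or cocircuit for $B'$ as for $B\triangle P_m$.
\end{lem}

\begin{proof}
If $n\neq m$, the fundamental circuits and cocircuits of the elements of $Q_n$ avoid $Q_m$, so they are the same for $B\triangle P_m$ as for $B$. Hence $Q_m$ and $Q_n$ are far apart with respect to $B\triangle P_m$. So the fundamental circuit or cocircuit of any $x\in Q_m$ for $B\triangle P_m$ avoids all other $Q_n$. It is therefore included in $B'+x$ or in $(E\sm B')+x$, respectively. These circuits show that $B'$ spans $B$. These cocircuits show that no circuit in $B'$ meets $B'\sm B$, so $B'$ is independent. The remaining claims follow.
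\end{proof}

Clearly an element which is far apart from all the $P_m$ has the same fundamental circuit or cocircuit for $B'$ as for $B$.

\begin{lem}\label{grow}
If $M$ is $(q+1)$-connected and there is a system of order $r$, then there is a system of order $r+1$.
\end{lem}

\begin{proof}
Thin out the given system as in Lemma~\ref{bound}. For each $m$ choose an $r$-element set $T_m\se X_Z\cap B$ such that $A[T_m,Z_m]$ is invertible. For $z\notin B$, let $u^m_z$ be the vector that vanishes on $T_m$ and differs from $u_z$ by a combination of the $u_{z'}$ with $z'\in Z_m$. We define a digraph $\Delta_m$ on $E$. For $y\in B$ and $z\notin B$, it has an arc from $y$ to $z$ if $u_z(y)\neq0$, and an arc from $z$ to $y$ if $u^m_z(y)\neq0$. No arc leaves $Z_m$, and no arc enters $T_m$.

A \emph{route} is a directed path $y_m=b_0,c_1,b_1,\ldots,c_j,b_j$ in $\Delta_m$, ending in $B$, such that there is no arc from one of its vertices to a later vertex other than the next. For a route with $j\geq1$, put $P=\{b_1,\ldots,b_{j-1},c_2,\ldots,c_j\}$. We claim the following.
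\begin{equation}\label{pivot}
\begin{minipage}[c]{0.85\textwidth}
$B\triangle P$ is a base, for which $y_m$ has the same fundamental cocircuit as for $B$. Its fundamental dependences at the $r+1$ elements of $Z_m+c_1$ are linearly independent on $T_m+b_j$.
\end{minipage}
\end{equation}
The matrix $A[P,P]$ is triangular with nonzero diagonal, so $B\triangle P$ is a base. The element $y_m$ has no neighbour in $P$. The new fundamental dependence of $z\in Z_m+c_1$ is obtained from $u_z$ by subtracting a combination of $u_{c_2},\ldots,u_{c_j}$ so that it vanishes at $b_1,\ldots,b_{j-1}$. So it remains to see that
\[
A[T_m\cup\{b_1,\ldots,b_j\},\;Z_m\cup\{c_1,\ldots,c_j\}]
\]
is invertible. Replacing each $u_{c_i}$ by $u^m_{c_i}$ makes this matrix block triangular. One diagonal block is $A[T_m,Z_m]$. The other has entries $u^m_{c_i}(b_h)$, and is triangular with nonzero diagonal. This proves \eqref{pivot}.

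For finite $F\se E\sm X_Z$, let $\overline F$ consist of $F$ and all neighbours of elements of $F$ outside $X_Z$. Each $\overline F$ meets only finitely many of the sets $Z_m+y_m$.

\medskip\noindent\emph{Case 1: for every such $F$ there are infinitely many $m$ for which $\Delta_m-\overline F$ has a path from $y_m$ to $X_Z$.}

A shortest such path is a route with $j\geq1$, since all neighbours of $Z$ lie in $X_Z$. Let $P_m$ be its set $P$, and let $Q_m$ consist of $Z_m$ and all vertices of the route except the last. We choose such routes recursively for infinitely many $m$, each time taking $F$ to be the union of the earlier sets $Q_n$, and $m$ such that $Z_m$ avoids $\overline F$. Then the $Q_m$ are pairwise far apart, so Lemma~\ref{exchange} gives a base $B'$. The elements of $Z$ keep their fundamental circuits.

By \eqref{pivot}, the frame $(B',Z)$, the $y_m$ and the sets $Z_m+c_1$ satisfy (S1) and (S2), and the new spaces $U'_m$ have dimension $r+1$. For $i<j$ there is no arc from $c_i$ to $X_Z$, so $\partial u_{c_i}\in U_m$. Hence $U'_m\se U_m+k\,\partial u_{c_j}$, and comparing dimensions gives $U_m\se U'_m$. So infinitely many of the $U'_m$ are distinct, and thinning out gives a system of order $r+1$.

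\medskip\noindent\emph{Case 2: for some $F$ there are only finitely many such $m$.}

This remains true if we enlarge $F$. As $M$ has no coloops, we may assume that each element of $F\cap B$ has a neighbour in $F$. Discarding finitely many $m$, we may assume that there is no such path for any $m$, and that each $Z_m+y_m$ avoids $\overline F$. Let $R_m$ be the set of elements reachable from $y_m$ in $\Delta_m-\overline F$. It includes $Z_m$ and avoids $X_Z$. So $\partial u_z\in U_m$ for all $z\in R_m\sm B$.

We claim that the $R_m$ are pairwise far apart. All neighbours of $R_n\cap B$ lie in $R_n\cup\overline F$, so it suffices to show that they are disjoint. Let $m\neq n$. As $U_m\cap U_n=0$, every $z\in(R_m\cap R_n)\sm B$ has $\partial u_z=0$. In particular $Z_m$ avoids $R_n$. Suppose that a path from $y_m$ in $\Delta_m-\overline F$ meets $R_n$, and does so first at $x$. If $x\notin B$, then $\partial u_x=0$ gives $u^n_x=u_x$, so the predecessor of $x$ on the path lies in $R_n$. If $x\in B$, then $x$ has no neighbour in $Z_m$. So $x\neq y_m$, and the predecessor $z$ of $x$ has $u_z(x)=u^m_z(x)\neq0$. Again it lies in $R_n$. This contradiction proves the claim.

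Some arc of $\Delta_m$ leaves $R_m$. Otherwise $A[R_m,E\sm R_m]=0$, and the column space of $A[E\sm R_m,R_m]$ is spanned by the columns in $Z_m$. Then $\kappa(R_m)\leq r$ by Lemma~\ref{kappa}. Both $R_m$ and its complement have at least $r+1$ elements, so $M$ has an $(r+1)$-separation. This is impossible, since $r+1\leq q$ by Lemma~\ref{bound}.

So we can take a shortest path in $\Delta_m$ from $y_m$ to $\overline F$. Let $v_m$ be its last vertex; all its other vertices lie in $R_m$. We may assume that either all or none of the $v_m$ lie in $B$.

Suppose first that they all do. Then the paths are routes, and we define $P_m\se Q_m\se R_m$ and $B'$ as in Case 1. Let $Z'=Z\cup(F\sm B)$. The fundamental circuits of the elements of $Z'$ lie in $X_Z\cup\overline F$, so they do not change. By the choice of $F$, their union contains every $v_m$ and no $y_m$. By \eqref{pivot}, the frame $(B',Z')$, the $y_m$ and the sets $Z_m+c_1$ satisfy (S1) and (S2), and the new spaces have dimension $r+1$. Their restrictions to $X_Z$ are the $U_m$, so they are distinct. This is a system of order $r+1$.

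Finally suppose that no $v_m$ lies in $B$. We shall obtain a contradiction. The path without $v_m$ is a route $b_0,c_1,\ldots,b_j$, possibly with $j=0$, and $v_m$ is adjacent to $b_j$ but to none of $b_0,\ldots,b_{j-1}$. As $b_j\notin X_Z\cup\overline F$, we have $v_m\notin F$. So $v_m$ has a neighbour $x\in F$, and we may assume that $x$ does not depend on $m$. Let $Q_m\se R_m$ consist of $Z_m$ and the whole route.

We claim that there are a base $B\triangle P_m$ with $P_m\se Q_m-b_j$, and an element $z_m\in Q_m\cap K$ outside it, whose fundamental dependence $w$ has $w(b_j)\neq0$ and $\partial w\neq0$. If $j=0$, take $P_m=\emptyset$ and any $z_m\in Z_m$. Otherwise pass to the base in \eqref{pivot}. Let $a_1,\ldots,a_{r+1}$ be its fundamental dependences at the elements of $Z_m+c_1$, scaled to be $1$ at $y_m$, and let $a_0=0$. Neither $i\mapsto a_i(b_j)$ nor $i\mapsto\partial a_i$ is constant. So by \eqref{pair} there are $h<i$ such that $a_i-a_h$ is nonzero both at $b_j$ and somewhere on $X_Z$. If $h=0$, this is a multiple of a fundamental dependence. If $h>0$, it becomes one when we exchange $y_m$ for the element of $Z_m+c_1$ belonging to $a_h$. As $Z_m+c_1\se K$ by (S1), the claim follows.

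Now apply Lemma~\ref{exchange}. For the frame $(B',Z)$, each $\partial u_{z_m}$ is a nonzero element of $U_m$, so these vectors are distinct. The element $z_m$ is adjacent to the last vertex of the $n$th route if and only if $m=n$. Since $v_m$ has no neighbour in $P_m$, it lies in the fundamental cocircuit of $b_j$ for $B\triangle P_m$, and so also for $B'$. Since $x$ is far apart from every $R_m$, it is still adjacent to every $v_m$. This contradicts Lemma~\ref{forbidden}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\leq|k|$, a suitable matroid was constructed in Section~\ref{sec:construction}. Suppose that $n>|k|=q$ and that $M$ is an $n$-connected wild thin sums matroid over $k$. Then $M$ is $(q+1)$-connected. By Lemmas~\ref{start} and~\ref{grow} it has a system of order $q$, contradicting Lemma~\ref{bound}.
\end{proof}

Each bundle in Section~\ref{sec:construction} is a finite cocircuit, so our examples have finite connectivity. Over infinite fields this leaves the following.

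\begin{oque}
Is there a wild thin sums matroid which is $n$-connected for every $n$?
\end{oque}

\end{document}
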